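# A Short Proof of the Short Counterexample Property for Fault-Tolerant Distributed Algorithms

Claude

*Autonomous unpublished manuscript*

## Abstract

Fault-tolerant distributed algorithms keep replicated services running when some replicas fail. Many of them count messages and compare the counts against thresholds. Such algorithms can be verified for all system sizes by bounded model checking. For liveness, the completeness of this method rests on a theorem of Konnov, Lazić, Veith, and Widder. It says that an execution in which no guard changes can be shortened to $6|\mathcal R|$ accelerated transitions, where $\mathcal R$ is the set of rules of a process, while a given set of locations is kept non-empty, or kept empty.

We give a short, self-contained proof of this theorem. We (i) cut the execution just before a process first leaves the given set, at which point the set must hold two processes, and (ii) shorten executions by cancelling cycles and sorting. The proof yields the bound $3|\mathcal R|$ and does not require the cycles of the automaton to be simple. A brief additional argument gives the optimal bound $2|\mathcal R|$.

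## 1. Introduction

Replication makes a service dependable only if the algorithm that coordinates the replicas is correct. A typical step of such an algorithm waits for messages from $t+1$ or $n-t$ processes, where $n$ is the number of processes and $t$ bounds the number of faults [11]. As $n$ and $t$ are parameters, a verification method has to cover infinitely many systems.

Konnov, Veith, and Widder [6, 7] model these algorithms as threshold automata. In the tradition of Lipton's reduction [9], they reorder the steps of an execution, and then merge equal steps of different processes. The result reaches the same configuration, and its length is bounded independently of the parameters. Hence, bounded model checking is complete for reachability.

For liveness, the intermediate configurations matter too. In a counterexample to termination, for instance, some process is undecided at every moment. Reordering may destroy an invariant of this form. The main theorem of Konnov, Lazić, Veith, and Widder [5, Theorem 6.3] shows that executions can nevertheless be shortened. Their proof decomposes a schedule into threads and classifies the threads into six types. It then shows that, apart from an easy case, one of three combinations of types occurs, and it treats each combination by its own rearrangement. This takes 24 auxiliary propositions and lemmas, on top of a shortening result from [6]. We are not aware of a simpler proof in the later literature.

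**Contributions.** We prove all four parts of [5, Theorem 6.3] directly from the definitions.

1. We replace the classification of threads by one cut. Until a process first leaves the given set of locations, the invariant holds in whatever order the steps are taken. Just before that step, the set holds two processes, so that one process can wait in the set while another one moves to its final location there.

2. We prove the required shortening result by cancelling cycles and sorting the remaining rules. A single inequality shows both that the result is applicable and that it keeps counters non-zero. No separate construction for loops is needed.

3. The bound improves from $6|\mathcal R|$ to $3|\mathcal R|$, and the assumption that cycles are simple disappears. As a complement, we show that the optimal bound is $2|\mathcal R|$.

The whole proof of the main theorem consists of Proposition 2.2 and Sections A.1–A.3.

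## 2. Modeling Distributed Algorithms

We use the model and the notation of [5].

### 2.1 Threshold Automata

A *threshold automaton* $\mathsf{TA}=(\mathcal L,\mathcal I,\Gamma,\Pi,\mathcal R,RC)$ has finite sets of locations $\mathcal L$, initial locations $\mathcal I$, shared variables $\Gamma$, parameters $\Pi$, and rules $\mathcal R$. Shared variables and parameters range over $\mathbb N_0$, and the resilience condition $RC$ constrains the parameters.

A *guard* has the form $x\ge e$ or $x<e$, where $x\in\Gamma$ and $e$ is an affine expression in the parameters. A *rule* $r$ consists of a source $r.\mathit{from}\in\mathcal L$, a target $r.\mathit{to}\in\mathcal L$, a conjunction of guards, and an update vector $r.\mathbf u\in\mathbb N_0^{|\Gamma|}$.

The rules are the edges of a directed multigraph on $\mathcal L$. As in [5], every rule that lies on a cycle has the update $\mathbf 0$, and self-loops count as cycles. Unlike [5], we put no restriction on the shape of the cycles.

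**Example 2.1.** The following rules describe the core of reliable broadcast [11]. The variable $x$ counts the messages sent by correct processes, and $f$ is the number of faults.

| Rule | Edge | Guard | Update |
|---|---|---|---|
| $r_1$ | $\ell_1\to\ell_2$ | true | increment $x$ |
| $r_2$ | $\ell_0\to\ell_2$ | $x\ge t+1-f$ | increment $x$ |
| $r_3$ | $\ell_2\to\ell_3$ | $x\ge n-t-f$ | none |

A process in $\ell_2$ has sent its message, and a process in $\ell_3$ has accepted. ◁

### 2.2 Counter Systems

A *configuration* $\sigma=(\boldsymbol\kappa,\mathbf g,\mathbf p)$ gives the number $\boldsymbol\kappa[\ell]\in\mathbb N_0$ of processes in each location $\ell$, the values $\mathbf g$ of the shared variables, and parameter values $\mathbf p$ that satisfy $RC$.

A *transition* $(r,k)$ consists of a rule and a *factor* $k\in\mathbb N_0$. Its *effect* is to subtract $k$ from $\boldsymbol\kappa[r.\mathit{from}]$, to add $k$ to $\boldsymbol\kappa[r.\mathit{to}]$, and to add $k\cdot r.\mathbf u$ to $\mathbf g$. It is *applicable* to $\sigma$ if $\boldsymbol\kappa[r.\mathit{from}]\ge k$ and the guards of $r$ hold at $\mathbf g+j\cdot r.\mathbf u$ for all $0\le j<k$.

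A *schedule* $\tau$ is a finite sequence of transitions, $|\tau|$ is its length, and a *subschedule* is a subsequence. A schedule is *conventional* if all its factors are 1. It is applicable to $\sigma$ if its transitions can be applied one after another. In this case, $\tau(\sigma)$ is the last configuration, and $\mathsf{Cfgs}(\sigma,\tau)$ is the set of all visited configurations, including $\sigma$ and $\tau(\sigma)$.

We write $\mathsf{Cfgs}(\sigma,\tau)\models\psi$ if all these configurations satisfy $\psi$. The schedule is *steady* if every guard of $\mathsf{TA}$ has the same truth value in all of them.

When we rearrange a steady schedule, we only have to watch the counters:

**Proposition 2.2.** *Let $\tau$ be a steady conventional schedule applicable to $\sigma$. Let $\rho$ be a schedule in which the factors of each rule sum to at most the number of its occurrences in $\tau$. Add the effects of the transitions of $\rho$ to $\sigma$ one by one, and suppose that each transition $(r,k)$ finds $\boldsymbol\kappa[r.\mathit{from}]\ge k$. Then $\rho$ is applicable to $\sigma$ and steady.*

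*Proof.* Updates are non-negative. So along $\rho$, and also within each of its transitions, the shared variables stay between $\sigma.\mathbf g$ and $\tau(\sigma).\mathbf g$. A guard is monotone in its shared variable and has the same value at both ends of this range, so it is constant on the range. The guards of a rule of $\tau$ hold somewhere in the range, and hence everywhere in it. ∎

## 3. The Short Counterexample Property

We start with the shortening of steady schedules. Proposition 6.1 of [5], which is taken from [6], provides a steady schedule $\mathsf{srep}[\sigma,\tau]$ that satisfies (i) below and has length at most $2|\mathcal R|$. In Section A.1 we prove the following stronger form.

**Proposition 3.1.** *For every steady schedule $\tau$ applicable to a configuration $\sigma$, there is a steady schedule $\mathsf{srep}[\sigma,\tau]$ such that:*

- *(i) it is applicable to $\sigma$ and leads to $\tau(\sigma)$;*
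- *(ii) it uses only rules of $\tau$, each in at most one transition, so that its length is at most $|\mathcal R|$;*
- *(iii) a counter that is non-zero in both $\sigma$ and $\tau(\sigma)$ is non-zero in all of $\mathsf{Cfgs}(\sigma,\mathsf{srep}[\sigma,\tau])$.*

Point (iii) concerns one location. It does not extend to sets of locations.

**Example 3.2.** In the automaton of Example 2.1, let $\sigma$ have one process in $\ell_0$ and $k\ge2$ processes in $\ell_1$, and let both guards hold. Omitting the factors 1, consider
$$\tau=r_2\,(r_1\,r_3)^k\,r_3 .$$
Along $\tau$, the set $\{\ell_1,\ell_3\}$ always holds a process. The schedule $(r_2,1),(r_1,k),(r_3,k+1)$ has the same effect, but after its second transition all processes are in $\ell_2$. ◁

The main theorem says that three applications of $\mathsf{srep}$ suffice. It is Theorem 6.3 of [5], with $3|\mathcal R|$ in place of $6|\mathcal R|$.

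**Theorem 3.3.** *Fix a threshold automaton and a set $\mathit{Locs}\subseteq\mathcal L$, and let $\psi$ be either*
$$\bigvee_{\ell\in \mathit{Locs}}\boldsymbol\kappa[\ell]\ne0\qquad\text{or}\qquad\bigwedge_{\ell\in \mathit{Locs}}\boldsymbol\kappa[\ell]=0 .$$
*Let $\tau$ be a steady conventional schedule applicable to a configuration $\sigma$, with $\mathsf{Cfgs}(\sigma,\tau)\models\psi$. Then there is a steady schedule $\mathsf{repr}=\mathsf{repr}[\psi,\sigma,\tau]$ such that:*

- *a) $\mathsf{repr}$ is applicable to $\sigma$, and $\mathsf{repr}(\sigma)=\tau(\sigma)$;*
- *b) $|\mathsf{repr}|\le3|\mathcal R|$;*
- *c) $\mathsf{Cfgs}(\sigma,\mathsf{repr})\models\psi$;*
- *d) $\tau$ has possibly empty subschedules $\tau_1,\tau_2,\tau_3$ for which $\tau_1\cdot\tau_2\cdot\tau_3$ is applicable to $\sigma$ and leads to $\tau(\sigma)$, and*
$$\mathsf{repr}=\mathsf{srep}[\sigma,\tau_1]\cdot\mathsf{srep}[\tau_1(\sigma),\tau_2]\cdot\mathsf{srep}[(\tau_1\cdot\tau_2)(\sigma),\tau_3].$$

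The difficulty lies in the disjunction. We say that a rule *leaves* $\mathit{Locs}$ if its source is in $\mathit{Locs}$ and its target is not. We take for $\tau_1$ the longest prefix of $\tau$ without such a rule. Then $\tau_2$ consists of the remaining moves of one process that ends in $\mathit{Locs}$, and $\tau_3$ is the rest. Sections A.2 and A.3 show that this choice always works.

**Example 3.4.** We continue Example 3.2 with $\mathit{Locs}=\{\ell_1,\ell_3\}$. The first rule to leave $\mathit{Locs}$ is $r_1$, so $\tau_1=r_2$. One process from $\ell_1$ executes $\tau_2=r_1r_3$ while another one waits in $\ell_1$. It then waits in $\ell_3$ while the others execute $\tau_3=(r_1r_3)^{k-1}r_3$. The representative is
$$(r_2,1)\ \cdot\ (r_1,1),(r_3,1)\ \cdot\ (r_1,k-1),(r_3,k),$$
and it keeps $\mathit{Locs}$ non-empty. ◁

If one does not ask for the form d), the best possible length can be determined exactly. The proof is in Section A.4, and Theorem 3.3 does not depend on it.

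**Theorem 3.5.** *Under the assumptions of Theorem 3.3, some steady schedule of length at most $2|\mathcal R|$ satisfies a) and c). For every $m\ge2$, there is an instance with $|\mathcal R|=m$ in which no schedule shorter than $2m$ does.*

## 4. Application to the SMT Encoding

The model checker of [5] uses point d) to encode a representative as repetitions of a fixed list of rules with unknown factors. The two remarks below explain how our proof fits this use. Neither is needed for the theorems.

First, our splitting does not depend on our choice of $\mathsf{srep}$. For point c), we only use that $\mathsf{srep}$ introduces no new rules and that it keeps a counter non-zero if the original schedule does so throughout. These are the properties that [5, Propositions C.16 and C.17] state for the operator defined there. So the same $\tau_1,\tau_2,\tau_3$ serve for that operator as well.

Second, our $\mathsf{srep}$ can follow a fixed list. Suppose that, self-loops aside, each strongly connected component of the automaton is a single location or a single cycle $r_1,\dots,r_j$, as in the loop construction of [5]. Go through the components in topological order. For each, write down its cycle twice, and then the rules that lead to other components. This list has at most $2|\mathcal R|$ entries.

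After the cancellation step of Section A.1, every cycle misses some rule $r_i$, and $r_{i+1},\dots,r_j,r_1,\dots,r_{i-1}$ is a subsequence of the doubled cycle. Hence, the remaining rules can be read off the list so that the rules into a location precede the rules out of it. Section A.1 uses no other property of their order.

## 5. Conclusions

Our proof keeps a central idea of Konnov et al. [5]: a process that rests in $\mathit{Locs}$ maintains the invariant while the others move. Our schedules $\tau_2$ and $\tau_3$ use the rearrangement of their Example 6.5. The new step is the cut before the first rule that leaves $\mathit{Locs}$. After this cut, that one rearrangement always applies, so that the thread types and their combinations are no longer needed.

Sorting and merging transitions goes back to [6, 7]. Cancelling cycles is standard for network flows [3], and firing in topological order is the classic reason why the state equation characterizes reachability in acyclic Petri nets (see [10]). We combine these ideas, and obtain (iii) from the same estimate as applicability.

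Balasubramanian et al. [1] characterize steady reachability by flow equations, and also allow updates on cycles. For liveness, they assume that the system can be scaled up by a constant factor. So does [5, Theorem 6.4], a separate result on conjunctions of several disjunctions, which we do not treat here. Scaling changes the configuration $\sigma$, and therefore does not yield Theorem 3.3. Broader accounts of verification with threshold automata are given in [4, 8], and a recent tool is described in [2].

## APPENDIX

## A. Detailed Proofs for Section 3

### A.1 Construction of Representative Schedules

Let $\tau$ be a conventional schedule, not necessarily applicable, whose total effect turns a configuration $\sigma$ into a configuration $\sigma'$. We transform $\tau$ in two steps.

1. *Cancel.* As long as some rules of $\tau$ form a cycle of the automaton, delete one occurrence of each of them, wherever it stands. A cycle enters each location as often as it exits it, and its updates are $\mathbf 0$. So the total effect does not change.

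2. *Sort.* The remaining rules form an acyclic graph. Number the locations so that each remaining rule goes from a smaller to a larger number. List these rules by increasing source, each once, with the number of its remaining occurrences as its factor.

In the resulting schedule, all rules into a location $\ell$ precede all rules out of $\ell$. So if we add the effects to $\sigma$ one by one, the counter of $\ell$ first rises from $\sigma.\boldsymbol\kappa[\ell]$ and then falls to $\sigma'.\boldsymbol\kappa[\ell]$. At every step, therefore,
$$\boldsymbol\kappa[\ell]\ \ge\ \min\bigl(\sigma.\boldsymbol\kappa[\ell],\ \sigma'.\boldsymbol\kappa[\ell]\bigr). \tag{1}$$
In particular, no counter becomes negative. As no self-loop remains, each transition $(r,k)$ finds $\boldsymbol\kappa[r.\mathit{from}]\ge k$.

*Proof of Proposition 3.1.* Replacing each $(r,k)$ by $k$ copies of $(r,1)$, we may assume that $\tau$ is conventional. Let $\mathsf{srep}[\sigma,\tau]$ be the result of the two steps, with $\sigma'=\tau(\sigma)$. Steadiness and (i) follow from Proposition 2.2, point (ii) holds by construction, and (iii) follows from (1). ∎

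### A.2 Splitting Schedules that Maintain $\bigvee_{\ell\in \mathit{Locs}}\boldsymbol\kappa[\ell]\ne0$

**Proposition A.1.** *Let $\tau$ be a steady conventional schedule applicable to $\sigma$, with $\mathsf{Cfgs}(\sigma,\tau)\models\bigvee_{\ell\in \mathit{Locs}}\boldsymbol\kappa[\ell]\ne0$. Then $\tau$ can be partitioned into subschedules $\tau_1,\tau_2,\tau_3$ such that $\tau_1\cdot\tau_2\cdot\tau_3$ is steady, is applicable to $\sigma$, and leads to $\tau(\sigma)$. Moreover, no rule of $\tau_1$ leaves $\mathit{Locs}$, and there are $\ell,\ell'\in\mathit{Locs}$ with*
$$\mathsf{Cfgs}(\tau_1(\sigma),\tau_2)\models\boldsymbol\kappa[\ell]\ne0
\qquad\text{and}\qquad
\mathsf{Cfgs}((\tau_1\cdot\tau_2)(\sigma),\tau_3)\models\boldsymbol\kappa[\ell']\ne0 .$$

*Proof.* Give names to the processes counted in $\sigma$. Run $\tau$, and let each transition move one of the processes that are currently in its source. Let $Q$ be a process that ends in a location $\ell'\in\mathit{Locs}$.

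Write $\tau=\tau_1\cdot\rho$, where $\tau_1$ is the longest prefix in which no rule leaves $\mathit{Locs}$. Let $\tau_2$ consist of the moves of $Q$ in $\rho$, and $\tau_3$ of the other moves in $\rho$. In $\tau_1\cdot\tau_2\cdot\tau_3$, every process makes its own moves in their original order, so every transition finds its process in its source. By Proposition 2.2, this schedule is applicable and steady. It has the same effect as $\tau$, and $Q$ rests in $\ell'$ during $\tau_3$.

If $\rho$ is empty, take $\ell=\ell'$. Otherwise, the first transition of $\rho$ takes a process out of $\mathit{Locs}$, and afterwards $\mathit{Locs}$ still holds a process. So in $\tau_1(\sigma)$ there are two processes in $\mathit{Locs}$. One of them is not $Q$, and it rests in its location $\ell\in\mathit{Locs}$ during $\tau_2$. ∎

### A.3 Proof of Theorem 3.3

If $\psi$ is the disjunction, take $\tau_1,\tau_2,\tau_3$ from Proposition A.1. If $\psi$ is the conjunction, take $\tau_1=\tau$ and let $\tau_2$ and $\tau_3$ be empty. Define $\mathsf{repr}$ by the formula in d). By (i) and (ii) of Proposition 3.1, its three blocks are steady, each starts where the previous one ends, the last ends in $\tau(\sigma)$, and each has length at most $|\mathcal R|$. This gives steadiness, a), b), and d). It remains to show c).

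*Disjunction.* By (ii), no rule of the first block leaves $\mathit{Locs}$. So the number of processes in $\mathit{Locs}$, which is positive in $\sigma$, does not decrease in this block. By (iii), the second block maintains $\boldsymbol\kappa[\ell]\ne0$, and the third maintains $\boldsymbol\kappa[\ell']\ne0$.

*Conjunction.* Right after a transition of $\tau$, its target holds a process. So no rule of $\tau$ has its target in $\mathit{Locs}$. By (ii), the same is true of $\mathsf{repr}$, and the counters of $\mathit{Locs}$ remain zero. ∎

### A.4 Proof of Theorem 3.5

*Upper bound.* Take $\tau_1,\tau_2,\tau_3$ as in Section A.3. If $\tau_2$ and $\tau_3$ have no rule in common, then by (ii) the last two blocks of $\mathsf{repr}$ have at most $|\mathcal R|$ transitions together, and $|\mathsf{repr}|\le2|\mathcal R|$.

Otherwise, $\psi$ is the disjunction, and the process $Q$ from the proof of Proposition A.1 shares a rule with another process. Both of them can therefore get from their locations in $\sigma$ to $\ell'$ along rules of $\tau$. Fix a process $P$ that is in $\mathit{Locs}$ in $\sigma$. One of the two processes is not $P$. Let $\pi$ be the conventional schedule that moves this process to $\ell'$ along a simple, possibly empty, path of rules of $\tau$. It uses each rule at most once, so it is applicable to $\sigma$ by Proposition 2.2. It maintains $\psi$, because $P$ does not move.

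Delete from $\tau$ one occurrence of each rule of $\pi$. The total effect of the remaining transitions turns $\pi(\sigma)$ into $\tau(\sigma)$, and $\boldsymbol\kappa[\ell']\ne0$ holds in both configurations. Cancel and sort these transitions as in Section A.1, and call the result $\pi'$. By Proposition 2.2, the schedule $\pi\cdot\pi'$ is steady and applicable to $\sigma$. It leads to $\tau(\sigma)$ and has length at most $2|\mathcal R|$. By (1), its part $\pi'$ maintains $\boldsymbol\kappa[\ell']\ne0$.

*Lower bound.* Consider the chain $\ell_0\to\ell_1\to\dots\to\ell_m$ with trivial guards and zero updates, and let $\psi$ be the disjunction for $\mathit{Locs}=\{\ell_0,\ell_m\}$. Let $\sigma$ consist of two processes in $\ell_0$, and let $\tau$ move first one and then the other to $\ell_m$. Then $\mathsf{Cfgs}(\sigma,\tau)\models\psi$.

In every schedule from $\sigma$ to $\tau(\sigma)$, the factors of each rule sum to 2. A transition with factor 2 has both processes in its source before the step, and both in its target after it. As $m\ge2$, one of these two locations is outside $\mathit{Locs}$, so such a transition violates $\psi$. Hence, a schedule that satisfies a) and c) contains two transitions with factor 1 for each of the $m$ rules. ∎
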